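\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Boundary gradient asymptotics for superquadratic viscous Hamilton--Jacobi equations via comparison in strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the maximal solution of
\[
-\Delta u + |\nabla u|^{p} + \lambda u = f
\]
in a bounded $C^{2}$ domain, with $p>2$ and $\lambda>0$. Nikitin recently used stochastic control to determine the leading behavior of $u$ and $\nabla u$ at the boundary, for bounded and for singular $f$, thereby proving a conjecture of Lasry and Lions. We give a short proof of these asymptotics in the same generality, with no probability.

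The proof rests on one comparison principle in strips of a half-space. Applied to the tangential translates of a blow-up limit, it shows that the limit is one-dimensional. Applied to the explicit solution, it identifies the limit. This argument covers the subcritical, critical and supercritical regimes together. In the last regime, where the viscosity vanishes under rescaling, a maximum principle argument gives convergence of the gradients.
\end{abstract}

\section{Introduction}

When a controlled diffusion must stay inside a bounded domain $\Omega\subset\R^{N}$, its value function becomes singular at $\partial\Omega$. Lasry and Lions \cite{LL89} analyzed this phenomenon for the maximal solution of
\begin{equation}\label{e:u}
-\Delta u + |\nabla u|^{p} + \lambda u = f \qquad \text{in } \Omega.
\end{equation}
If $p>2$ and $f$ is bounded, this solution is H\"older continuous on $\overline\Omega$, and the singularity appears in its gradient. Write $q=p/(p-1)$, and let $d(x)$ be the distance from $x$ to the boundary, $\pi_x$ the closest boundary point and $n$ the outward unit normal. Lasry and Lions proved that
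\begin{equation}\label{e:conj}
d(x)^{q-1}\nabla u(x) - (q-1)^{q-1}n(\pi_x) \longrightarrow 0 \qquad \text{as } d(x)\downarrow 0
\end{equation}
for Lipschitz $f$ in balls and half-spaces, and in convex domains when $p<3$ \cite[Prop.~IV.3]{LL89}. They conjectured \cite[p.~608]{LL89} that \eqref{e:conj} is true for bounded $f$ whatever the shape of $\Omega$.

The conjecture was proved by Nikitin \cite{N26}, who also treated data of size $d^{-\beta}$ with $q\le\beta<p$. To our knowledge this is the only earlier proof. As in \cite{LL89}, the solution is rescaled at a boundary point, and the main difficulty is \emph{tangential invariance}: the limit should depend on the normal variable alone. In \cite{N26} this is deduced from the control representation of $u$, through dynamic programming and energy, exit-time and occupation estimates for nearly optimal trajectories. The profile is then selected by a boundary growth estimate and by separate classifications for $\beta=q$ and $\beta>q$. For $\beta>q$, a second probabilistic argument gives convergence of the gradients.

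Rescaling and half-space symmetry have been used for two related problems. Porretta and V\'eron \cite{PV06} obtained in this way the gradient asymptotics of large solutions for $p\le2$. For $p>2$, Filippucci, Pucci and Souplet \cite{FPS20} proved that solutions of the homogeneous equation in a half-space with zero boundary values are one-dimensional. They compare a solution with its tangential translates. The difference is small far from the boundary by a gradient bound, and it vanishes on the boundary by the Dirichlet condition. We borrow the first of these observations. The second is not available under state constraints.

Our purpose is to reprove the asymptotic theorems of \cite{N26} by showing that no boundary values are needed. A blow-up limit $\Phi$ inherits a form of the state-constraint condition, and as a result every subsolution $V$ of the limit equation satisfies
\[
\sup_{\{0\le y_N\le R\}}(V-\Phi)=\sup_{\{y_N=R\}}(V-\Phi),\qquad R>0.
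\]
If $V$ is a tangential translate of $\Phi$, the right-hand side tends to zero as $R\to\infty$, which is tangential invariance. If $V$ is the explicit solution, we learn that $V-\Phi$ is monotone in $y_N$, and a linear differential inequality then forces $V=\Phi$. Besides interior regularity for the Laplacian, we use only the a priori bounds and the boundary condition established in \cite{LL89}, on which \cite{N26} relies as well.

The devices behind the comparison principle are classical. We shift the subsolution inward, as in Soner's work on state constraints \cite{S86}, and mollify it using convexity, as in \cite{L82}. We then take a convex combination with a strict subsolution, following Ishii \cite{I87}; see \cite{AS12,AT15} for such arguments for viscous equations in unbounded domains. For $\beta>q$, our proof of gradient convergence starts from the same two linearized identities as \cite[Lem.~5.5]{N26}, but replaces the diffusion used there by an auxiliary function of Bernstein type.

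We state the theorems in Section~\ref{s:main} and construct the blow-up limits in Section~\ref{s:prelim}. The comparison principle and tangential invariance are proved in Section~\ref{s:ti}. In Section~\ref{s:class} we determine the limit and prove that the gradients converge, and in Section~\ref{s:concl} we return to the original variables.

\section{Setting and main results}\label{s:main}

Throughout, $\Omega\subset\R^N$ is a bounded $C^2$ domain, $d:=\operatorname{dist}(\cdot,\partial\Omega)$ in $\overline\Omega$, and $\Omega_\delta:=\{x\in\Omega: d(x)<\delta\}$. For small $\delta$, each $x\in\Omega_\delta$ has a unique closest boundary point $\pi_x=\pi(x)$, and $x=\pi_x-d(x)n(\pi_x)$. The parameters are
\[
p>2,\qquad q:=\frac{p}{p-1},\qquad \lambda>0,\qquad \beta\in[q,p),\qquad \theta:=\frac{\beta}{p},\qquad \alpha:=1-\theta .
\]
Thus $\alpha,\theta\in(0,1)$, and $\theta=q-1=1/(p-1)$ when $\beta=q$.

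We always assume that $f\in L^\infty_{\mathrm{loc}}(\Omega)$ is bounded from below and that, for some $a\in C(\partial\Omega)$,
\begin{equation}\label{e:trace}
\lim_{\delta\downarrow0}\ \bigl\|d^{\beta}f-a\circ\pi\bigr\|_{L^\infty(\Omega_\delta)}=0 .
\end{equation}
It follows that $a\ge0$ and $d^\beta f\in L^\infty(\Omega)$. As in \cite{N26}, there are two cases.

\begin{cond}[Subcritical and critical case]\label{c:crit}
$\beta=q$.
\end{cond}

\begin{cond}[Supercritical case]\label{c:super}
$\beta\in(q,p)$, $a>0$ on $\partial\Omega$, and
\begin{equation}\label{e:df}
f\in W^{1,\infty}_{\mathrm{loc}}(\Omega),\qquad d^{\beta+1}|\nabla f|\in L^\infty(\Omega).
\end{equation}
\end{cond}

By $u$ we mean the largest among the solutions of \eqref{e:u} that belong to $W^{2,k}_{\mathrm{loc}}(\Omega)$ for every finite $k$. Its existence and its continuity on $\overline\Omega$ are recalled in Proposition~\ref{p:LL}. For $s\ge0$, denote by $A(s)$ the largest nonnegative root of
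\[
A^p-(q-1)A=s .
\]
This root depends continuously on $s$, and $A(s)\ge A(0)=(q-1)^{q-1}$. The next three statements are Theorem~2.3, Corollary~2.4 and Theorem~2.5 of \cite{N26}.

\begin{thm}\label{t:crit}
If Condition~\ref{c:crit} holds, then
\begin{equation}\label{e:profile}
\lim_{t\downarrow0}\ \sup_{x_0\in\partial\Omega}\left|\frac{u(x_0-tn(x_0))-u(x_0)}{t^{\alpha}}+\frac{A(a(x_0))}{\alpha}\right|=0
\end{equation}
and
\begin{equation}\label{e:gradient}
\lim_{\delta\downarrow0}\ \sup_{x\in\Omega_\delta}\bigl|d(x)^\theta\nabla u(x)-A(a(\pi_x))\,n(\pi_x)\bigr|=0 .
\end{equation}
\end{thm}

\begin{cor}\label{c:conj}
If Condition~\ref{c:crit} holds with $a\equiv0$, and in particular if $f\in L^\infty(\Omega)$, then \eqref{e:conj} holds uniformly.
\end{cor}

\begin{thm}\label{t:super}
If Condition~\ref{c:super} holds, then \eqref{e:profile} and \eqref{e:gradient} hold with $A(s)$ replaced by $s^{1/p}$.
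\end{thm}

In \cite[Sect.~6.2, 6.3]{N26}, the optimality of the feedback $-p|\nabla u|^{p-2}\nabla u$ and the results for the ergodic problem are deduced from these theorems. We do not repeat those deductions.

\section{Preliminaries and boundary blow-up}\label{s:prelim}

\subsection{Lasry--Lions inputs}

The following facts are taken from \cite[Th.~IV.1, Cor.~IV.1, IV.2]{LL89} and, for the last assertion, from \cite[Sect.~V.1 and (62)]{LL89}. The constants in them are not sharp.

\begin{prop}[Lasry--Lions]\label{p:LL}
Let $f$ be bounded from below with $d^\beta f\in L^\infty(\Omega)$, and assume \eqref{e:df} if $\beta>q$. Then the maximal solution $u$ exists, extends continuously to $\overline\Omega$, and satisfies
\begin{equation}\label{e:LL}
|u(x)-u(x')|\le C_H|x-x'|^\alpha\quad\text{on }\overline\Omega,\qquad |\nabla u|\le C_G\,d^{-\theta}\quad\text{in }\Omega
\end{equation}
for some constants $C_H,C_G$. It also satisfies the state-constraint condition: if $\psi\in C^2(\overline\Omega)$, then every local minimum point of $u-\psi$ relative to $\overline\Omega$ lies in $\Omega$.
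\end{prop}

We shall also use a consequence of the mean value inequality. If $w$ is of class $W^{2,k}$ near a point $y$, with $k>N$, then
\begin{equation}\label{e:mv}
\Delta w<0\ \text{ a.e. near } y\quad\Longrightarrow\quad y\text{ is not a local minimum point of }w .
\end{equation}

\subsection{Scaling and blow-up limits}\label{ss:scaling}

Extend $u$ to $\R^N$ by $u(x):=\min_{x'\in\overline\Omega}\{u(x')+C_H|x-x'|^\alpha\}$, which preserves the H\"older bound. Extend $d$ as the signed distance, negative outside $\overline\Omega$. Write $y=(z,\rho)\in\R^{N-1}\times\R$ and $H:=\{\rho>0\}$.

Take any sequences $x_j\in\partial\Omega$ and $r_j\downarrow0$. Choose orthogonal matrices $Q_j$ with $Q_je_N=-n(x_j)$, and set
\[
T_jy:=x_j+r_jQ_jy,\qquad u_j:=\frac{u\circ T_j-u(x_j)}{r_j^{\alpha}},\qquad d_j:=\frac{d\circ T_j}{r_j},\qquad \Omega_j:=\{d_j>0\}.
\]
The signed distance is $C^1$ near $\partial\Omega$, with gradient $-n$ on $\partial\Omega$. Hence
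\begin{equation}\label{e:dj}
d_j(z,\rho)\longrightarrow\rho\qquad\text{locally uniformly in }\R^N .
\end{equation}
The functions $u_j$ vanish at $0$, have $\alpha$-H\"older constant at most $C_H$, and satisfy $|\nabla u_j|\le C_Gd_j^{-\theta}$ in $\Omega_j$. We can therefore pass to a subsequence, fixed from now on, along which $a(x_j)\to a_0$ and $u_j\to\Phi$ locally uniformly in $\R^N$. The \emph{blow-up limit} $\Phi$ has $\alpha$-H\"older constant at most $C_H$, is locally Lipschitz in $H$, and satisfies
\begin{equation}\label{e:Phi}
\Phi(0)=0,\qquad |\nabla\Phi|\le C_G\,\rho^{-\theta}\quad\text{a.e. in }H .
\end{equation}

Put $\varsigma_j:=r_j^{\beta/q-1}$ and $\varsigma:=\lim_j\varsigma_j$. Thus $\varsigma_j=\varsigma=1$ under Condition~\ref{c:crit}, and $\varsigma=0$ under Condition~\ref{c:super}. With
\[
P_j[v]:=-\varsigma_j\Delta v+|\nabla v|^p,\qquad P[v]:=-\varsigma\Delta v+|\nabla v|^p,
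\]
equation \eqref{e:u} becomes
\begin{equation}\label{e:scaled}
P_j[u_j]=F_j:=r_j^\beta\,(f-\lambda u)\circ T_j\qquad\text{a.e. in }\Omega_j .
\end{equation}
Since $u$ is bounded and $a$ is uniformly continuous, \eqref{e:trace} and the lower bound on $f$ give, for every ball $B\subset\R^N$,
\begin{equation}\label{e:Fj}
\bigl\|d_j^\beta F_j-a_0\bigr\|_{L^\infty(B\cap\Omega_j)}\longrightarrow0,\qquad F_j\ge-Cr_j^\beta\quad\text{a.e. in }\Omega_j .
\end{equation}

We call $V\colon\overline H\to\R$ a \emph{subsolution} if it has a finite $\alpha$-H\"older constant on $\overline H$, is locally Lipschitz in $H$, and satisfies $P[V]\le a_0\rho^{-\beta}$ in the sense of distributions in $H$. The next lemma records what $\Phi$ inherits from the equation and from the state-constraint condition. Its second part is the usual stability argument for viscosity supersolutions \cite[Sect.~6]{CIL92}.

\begin{lem}\label{l:limit}
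{\rm(i)} The restriction of $\Phi$ to $\overline H$ is a subsolution.

{\rm(ii)} Let $y_*=(z_*,\rho_*)\in\overline H$, let $\psi$ be $C^2$ near $y_*$ in $\R^N$, and suppose that
\[
P[\psi](y_*)<a_0(\rho_*+\eps)^{-\beta}\qquad\text{for some }\eps>0 .
\]
Then $y_*$ is not a local minimum point of $\Phi-\psi$ relative to $\overline H$.
\end{lem}

\begin{proof}
(i) By \eqref{e:dj} and \eqref{e:Fj}, $F_j\to a_0\rho^{-\beta}$ in $L^\infty_{\mathrm{loc}}(H)$. Also, $\nabla u_j\to\nabla\Phi$ weakly in $L^p_{\mathrm{loc}}(H)$. Test \eqref{e:scaled} against a nonnegative $\eta\in C_c^\infty(H)$, move the Laplacian onto $\eta$, and use the weak lower semicontinuity of $\int|\nabla u_j|^p\eta$.

(ii) Suppose that $y_*$ is a local minimum point. Subtracting $|y-y_*|^4$ from $\psi$ makes the minimum strict and leaves $P[\psi](y_*)$ unchanged. Choose a closed ball $B$ centered at $y_*$, of radius less than $\eps$, such that $y_*$ is the only minimizer of $\Phi-\psi$ on $B\cap\overline H$ and
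\[
\max_B P[\psi]<a_0(\rho_*+\eps)^{-\beta}.
\]
For large $j$ we have $0<d_j<\rho_*+\eps$ in $B\cap\Omega_j$. Hence $F_j\ge a_0(\rho_*+\eps)^{-\beta}-o(1)$ a.e. in this set, by the first part of \eqref{e:Fj} if $a_0>0$ and by the second if $a_0=0$. As $P_j[\psi]\to P[\psi]$ uniformly on $B$, there is $c>0$ such that, for large $j$,
\begin{equation}\label{e:gap}
P_j[u_j]-P_j[\psi]\ge c\qquad\text{a.e. in }B\cap\Omega_j .
\end{equation}

Let $y_j$ minimize $u_j-\psi$ on $B\cap\overline{\Omega_j}$. By \eqref{e:dj}, the cluster points of $(y_j)$ lie in $B\cap\overline H$, and each point of $B\cap H$ belongs to $\Omega_j$ for large $j$. Every cluster point thus minimizes $\Phi-\psi$ on $B\cap\overline H$, and so $y_j\to y_*$. For large $j$, the point $y_j$ is then interior to $B$. The state-constraint condition, applied to $\psi$ after a cutoff and the change of scale, gives $y_j\in\Omega_j$. Consequently $\nabla u_j(y_j)=\nabla\psi(y_j)$. Both gradients are continuous, so \eqref{e:gap} yields $-\varsigma_j\Delta(u_j-\psi)\ge c/2$ a.e. near $y_j$. This contradicts \eqref{e:mv}.
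\end{proof}

\section{Tangential invariance}\label{s:ti}

Let $\mathcal A(s):=A(s)$ under Condition~\ref{c:crit} and $\mathcal A(s):=s^{1/p}$ under Condition~\ref{c:super}. In both cases $A_0:=\mathcal A(a_0)$ is positive and $A_0^p-\varsigma\theta A_0=a_0$. The expected limit is
\[
\Phi_0(z,\rho):=-\frac{A_0}{\alpha}\rho^\alpha .
\]
Since $p\theta=\beta$, and $\theta+1=\beta$ when $\varsigma=1$, we have
\begin{equation}\label{e:Phi0}
\nabla\Phi_0=-A_0\rho^{-\theta}e_N,\qquad -\varsigma\Delta\Phi_0=(a_0-A_0^p)\rho^{-\beta},\qquad P[\Phi_0]=a_0\rho^{-\beta}.
\end{equation}
In particular, $\Phi_0$ is a subsolution.

\subsection{Comparison in strips}

\begin{lem}\label{l:strip}
Let $V$ be a subsolution, $R>0$ and $S_R:=\R^{N-1}\times[0,R]$. Then
\[
V-\Phi\le\sup_{\{\rho=R\}}(V-\Phi)\qquad\text{in }S_R .
\]
\end{lem}

\begin{proof}
\emph{Step 1: a strict subsolution.} For $0<\kappa\le\frac12A_0(R+1)^{-\theta}$, set
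\[
\chi:=\tfrac12\Phi_0-\kappa\sqrt{1+|z|^2}.
\]
If $0<\rho\le R+1$, then $|\nabla\chi|^2\le\frac14A_0^2\rho^{-2\theta}+\kappa^2\le\frac12A_0^2\rho^{-2\theta}$. Using \eqref{e:Phi0} and $\Delta\sqrt{1+|z|^2}\le N$, we obtain
\[
P[\chi]\le\tfrac12a_0\rho^{-\beta}-\bigl(\tfrac12-2^{-p/2}\bigr)A_0^p\rho^{-\beta}+N\kappa .
\]
Since $p>2$, $A_0>0$ and $a_0\ge0$, we can fix $\kappa$ so small that
\begin{equation}\label{e:chi}
P[\chi]<a_0\rho^{-\beta}\qquad\text{for }0<\rho\le R+1 .
\end{equation}

\emph{Step 2: inward shift and mollification.} Fix a nonnegative $\eta\in C_c^\infty(\{\rho>1\})$ with integral $1$. For $\eps\in(0,1)$ and $y\in\{\rho>-\eps\}$, define
\[
V_\eps(y):=\int V(y+\eps h)\,\eta(h)\,\mathrm dh,\qquad \chi_\eps(y):=\chi(y+\eps e_N).
\]
Both functions are smooth in $\{\rho>-\eps\}$, and $|V_\eps-V|\le C\eps^\alpha$ on $\overline H$. Jensen's inequality and the subsolution property give
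\[
P[V_\eps]\le\int a_0(\rho+\eps h_N)^{-\beta}\eta(h)\,\mathrm dh\le a_0(\rho+\eps)^{-\beta}.
\]
For $\delta\in(0,1)$, let $\psi:=(1-\delta)V_\eps+\delta\chi_\eps$. By \eqref{e:chi} and the convexity of $P$,
\begin{equation}\label{e:psi}
P[\psi]<a_0(\rho+\eps)^{-\beta}\qquad\text{in }S_R .
\end{equation}

\emph{Step 3: conclusion.} In $S_R$, the functions $V_\eps$ and $\Phi$ are $O(1+|z|^\alpha)$, whereas $\chi_\eps\le-\kappa|z|$. As $\alpha<1$, the number $M_\eps:=\sup_{S_R}(\chi_\eps-V_\eps)$ is finite, and $\psi-\Phi$ attains its maximum over $S_R$. By \eqref{e:psi} and Lemma~\ref{l:limit}(ii), the maximum is not attained where $0\le\rho<R$. It is therefore attained on $\{\rho=R\}$, and for every $y\in S_R$,
\[
(V_\eps-\Phi)(y)+\delta(\chi_\eps-V_\eps)(y)=(\psi-\Phi)(y)\le\sup_{\{\rho=R\}}(V_\eps-\Phi)+\delta M_\eps .
\]
Let $\delta\downarrow0$ and then $\eps\downarrow0$.
\end{proof}

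\subsection{Proof of tangential invariance}

\begin{prop}\label{p:ti}
On $\overline H$, the function $\Phi$ depends only on $\rho$.
\end{prop}

\begin{proof}
Let $h\in\R^{N-1}\times\{0\}$. By Lemma~\ref{l:limit}(i), the translate $\Phi(\cdot+h)$ is a subsolution. Lemma~\ref{l:strip} and \eqref{e:Phi} give
\[
\Phi(y+h)-\Phi(y)\le C_G|h|R^{-\theta},\qquad y\in S_R .
\]
Letting $R\to\infty$, we get $\Phi(\cdot+h)\le\Phi$ on $\overline H$. The same holds for $-h$, so equality holds.
\end{proof}

\section{Classification of blow-up limits}\label{s:class}

\subsection{The limiting profile}

\begin{prop}\label{p:profile}
$\Phi=\Phi_0$ on $\overline H$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:ti}, $w:=\Phi_0-\Phi$ is a function of $\rho\in[0,\infty)$ alone. It is continuous, locally Lipschitz for $\rho>0$, and $w(0)=0$. Lemma~\ref{l:strip} with $V=\Phi_0$ says that $w(\rho)\le w(R)$ whenever $\rho\le R$. Together with \eqref{e:Phi}, this shows that $g:=w'$ satisfies
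\[
0\le g\le C_G\rho^{-\theta},\qquad |\nabla\Phi|=A_0\rho^{-\theta}+g\qquad\text{a.e.}
\]
By Lemma~\ref{l:limit}(i), \eqref{e:Phi0} and convexity, we have in the sense of distributions on $(0,\infty)$
\[
0\ge P[\Phi]-P[\Phi_0]=\varsigma g'+(A_0\rho^{-\theta}+g)^p-(A_0\rho^{-\theta})^p\ge\varsigma g'+pA_0^{p-1}\rho^{-\theta(p-1)}g .
\]
If $\varsigma=0$, this gives $g=0$. If $\varsigma=1$, then $\theta(p-1)=1$ and $pA_0^{p-1}\ge p(q-1)=q>1$, so $(\rho g)'=\rho g'+g\le0$. Thus $\rho g$ agrees a.e. with a nonincreasing function. Since $0\le\rho g\le C_G\rho^\alpha\to0$ as $\rho\downarrow0$, we again have $g=0$. In both cases $w\equiv0$.
\end{proof}

\subsection{Gradient convergence}

Because the sequences $x_j$ and $r_j$ are arbitrary, we need the convergence of the gradients at one point only.

\begin{lem}\label{l:gradient}
$\nabla u_j(e_N)\to\nabla\Phi_0(e_N)=-A_0e_N$.
\end{lem}

\begin{proof}
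Let $B:=\overline B(e_N,1/2)$ and $w_j:=u_j-\Phi_0$. By Proposition~\ref{p:profile}, $w_j\to0$ uniformly on $B$. After dropping finitely many indices, we have $d_j\ge1/4$ on $B$, and $u_j$, $\nabla u_j$ and $F_j$ are bounded in $L^\infty(B)$.

\emph{Critical case.} Here $\Delta u_j=|\nabla u_j|^p-F_j$ is bounded in $L^\infty(B)$. By the interior estimate \cite[Th.~9.11]{GT01}, the sequence $(u_j)$ is bounded in $W^{2,k}$ on a smaller concentric ball for any $k\in(N,\infty)$. It is therefore precompact in $C^1$ on that ball, and the claim follows.

\emph{Supercritical case.} By \eqref{e:df} and \eqref{e:LL}, $|\nabla(f-\lambda u)|\le Cd^{-\beta-1}$. Hence $|\nabla F_j|\le Cd_j^{-\beta-1}$, which is bounded on $B$ uniformly in $j$. Moreover, $\varsigma_j\Delta u_j=|\nabla u_j|^p-F_j\in W^{1,k}_{\mathrm{loc}}(\Omega_j)$, so $u_j\in W^{3,k}_{\mathrm{loc}}(\Omega_j)$ for every $k\in(1,\infty)$ by \cite[Th.~9.19]{GT01}. In particular $u_j\in C^2(\Omega_j)$. Set
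\[
b_j:=p|\nabla u_j|^{p-2}\nabla u_j,\qquad \mathcal L_j:=-\varsigma_j\Delta+b_j\cdot\nabla,\qquad G_j:=|\nabla\Phi_0|^p-|\nabla u_j|^p+b_j\cdot\nabla w_j .
\]
Fix a unit vector $e$ and $\eps>0$. Equation \eqref{e:scaled} and its derivative in the direction $e$ give, a.e. in $B$,
\begin{equation}\label{e:lin}
\mathcal L_jw_j=G_j+\bigl(F_j-|\nabla\Phi_0|^p\bigr)+\varsigma_j\Delta\Phi_0,\qquad \mathcal L_j(\partial_eu_j)=\partial_eF_j .
\end{equation}
The last two terms in the first identity tend to zero uniformly on $B$, because $|\nabla\Phi_0|^p=a_0\rho^{-\beta}$ and $\varsigma_j\to0$. The term $G_j$ is the amount by which $|\cdot|^p$ exceeds, at $\nabla\Phi_0$, its tangent plane at $\nabla u_j$. Both gradients stay in a fixed compact set. By strict convexity, there is thus $c>0$, depending on $\eps$ but not on $j$, such that for large $j$
\begin{equation}\label{e:coercive}
\mathcal L_jw_j\ge c\qquad\text{a.e. in }B\cap\{|\nabla w_j|\ge\eps\}.
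\end{equation}

Let $M:=\sup_j\max_B|\nabla w_j|$ and $\zeta_j:=\partial_ew_j-4M|y-e_N|^2$, so that $\zeta_j\le0$ on $\partial B$. The function $\zeta_j-\partial_eu_j$ is smooth on $B$ and independent of $j$, and the coefficients of $\mathcal L_j$ are uniformly bounded there. The second identity in \eqref{e:lin} therefore gives $\mathcal L_j\zeta_j\le C_1$ a.e. in $B$, with $C_1>0$ independent of $j$. Define
\[
Z_j:=\zeta_j-Kw_j,\qquad K:=(C_1+1)/c,
\]
and let $y_j$ be a maximum point of $Z_j$ on $B$.

We claim that $\zeta_j(y_j)\le\eps$ for large $j$. Otherwise $y_j$ is interior to $B$, and $|\nabla w_j|>\eps$ near $y_j$. Then \eqref{e:coercive} gives $\mathcal L_jZ_j\le-1$ a.e. near $y_j$. Since $\nabla Z_j$ is continuous and vanishes at $y_j$, we get $\varsigma_j\Delta Z_j\ge1/2$ a.e. in a smaller neighborhood. This contradicts \eqref{e:mv} for $-Z_j$ and proves the claim.

The inequality $Z_j(e_N)\le Z_j(y_j)$ now yields
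\[
\partial_ew_j(e_N)\le\eps+2K\|w_j\|_{L^\infty(B)} .
\]
Letting $j\to\infty$ and then $\eps\downarrow0$, we find $\limsup_j\partial_ew_j(e_N)\le0$. Taking $e=\pm e_1,\dots,\pm e_N$ completes the proof.
\end{proof}

\section{Conclusion of the proofs}\label{s:concl}

\begin{proof}[Proof of Theorems~\ref{t:crit}, \ref{t:super} and Corollary~\ref{c:conj}]
For $x_0\in\partial\Omega$ and small $r>0$, put $x:=x_0-rn(x_0)$ and
\[
E(x_0,r):=\left|\frac{u(x)-u(x_0)}{r^\alpha}+\frac{\mathcal A(a(x_0))}{\alpha}\right|+\bigl|r^\theta\nabla u(x)-\mathcal A(a(x_0))\,n(x_0)\bigr| .
\]
Every $x\in\Omega$ near the boundary has this form, with $x_0=\pi_x$ and $r=d(x)$. Both theorems therefore assert that $E(x_0,r)\to0$ as $r\downarrow0$, uniformly in $x_0$.

If this fails, there are $x_j\in\partial\Omega$ and $r_j\downarrow0$ with $\inf_jE(x_j,r_j)>0$. Apply the construction of Subsection~\ref{ss:scaling} to these sequences. Since $T_je_N=x_j-r_jn(x_j)$ and $Q_j\nabla u_j=r_j^\theta(\nabla u)\circ T_j$,
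\[
E(x_j,r_j)=\left|u_j(e_N)+\frac{\mathcal A(a(x_j))}{\alpha}\right|+\bigl|\nabla u_j(e_N)+\mathcal A(a(x_j))\,e_N\bigr| .
\]
Along the chosen subsequence, $\mathcal A(a(x_j))\to A_0$ by continuity, $u_j(e_N)\to-A_0/\alpha$ by Proposition~\ref{p:profile}, and $\nabla u_j(e_N)\to-A_0e_N$ by Lemma~\ref{l:gradient}. Hence $E(x_j,r_j)\to0$, a contradiction.

The corollary is \eqref{e:gradient} with $a\equiv0$, since $A(0)=(q-1)^{q-1}$ and every bounded $f$ satisfies \eqref{e:trace} with $a\equiv0$.
\end{proof}

\begin{rem}
Theorem~\ref{t:super} remains true if $a$ is allowed to vanish. Positivity served only to ensure $A_0>0$ in the proof that $\Phi=\Phi_0$. If $\varsigma=0$ and $a_0=0$, then Lemma~\ref{l:limit}(i) gives $|\nabla\Phi|^p\le0$, and so $\Phi=0=\Phi_0$ on $\overline H$ directly.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AS12}
S.~N. Armstrong and P.~E. Souganidis, Stochastic homogenization of Hamilton--Jacobi and degenerate Bellman equations in unbounded environments, \emph{J. Math. Pures Appl.} 97 (2012), 460--504.

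\bibitem{AT15}
S.~N. Armstrong and H.~V. Tran, Viscosity solutions of general viscous Hamilton--Jacobi equations, \emph{Math. Ann.} 361 (2015), 647--687.

\bibitem{CIL92}
M.~G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{FPS20}
R. Filippucci, P. Pucci and Ph. Souplet, A Liouville-type theorem in a half-space and its applications to the gradient blow-up behavior for superquadratic diffusive Hamilton--Jacobi equations, \emph{Comm. Partial Differential Equations} 45 (2020), 321--349.

\bibitem{GT01}
D. Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, Berlin, 2001.

\bibitem{I87}
H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type, \emph{Proc. Amer. Math. Soc.} 100 (1987), 247--251.

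\bibitem{LL89}
J.-M. Lasry and P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints. I. The model problem, \emph{Math. Ann.} 283 (1989), 583--630.

\bibitem{L82}
P.-L. Lions, \emph{Generalized Solutions of Hamilton--Jacobi Equations}, Pitman, Boston, 1982.

\bibitem{N26}
S.~E. Nikitin, Boundary gradient asymptotics for superquadratic viscous Hamilton--Jacobi equations via optimal control, arXiv:2611.27484 (2026).

\bibitem{PV06}
A. Porretta and L. V\'eron, Asymptotic behaviour for the gradient of large solutions to some nonlinear elliptic equations, \emph{Adv. Nonlinear Stud.} 6 (2006), 351--378.

\bibitem{S86}
H.~M. Soner, Optimal control with state-space constraint. I, \emph{SIAM J. Control Optim.} 24 (1986), 552--561.

\end{thebibliography}

\end{document}
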